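# On plane curves of small degree whose complements have finite non-abelian fundamental groups

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

We construct complex plane curves $C$ for which $\pi_1(\mathbb P^2\setminus C)$ is a finite central extension of the dihedral group $D_q$ of order $2q$, while the degree of $C$ is only about $\sqrt q$.

For odd $q>1$ and even $d$, put
$$G(q,d)=\langle\, \rho,\sigma \mid \rho^q=\sigma^d=1,\ \sigma\rho\sigma^{-1}=\rho^{-1}\,\rangle .$$
This is a central extension of $D_q$ by $\mathbb Z/(d/2)$. Zariski's three cuspidal quartic [17] has the group $G(3,4)$. For every odd $q>1$ and $k\ge1$, Shimada [14] found a curve of degree $d=2(q-1)k$ with $(2q-3)k^2$ singular points of type $A_{q-1}$ and group $G(q,d)$. The methods of Uludağ [16] and Garber [8] produce further central extensions from a given curve, and they raise the degree. Sextics with finite groups exist for $q=5$ and $q=7$; see Degtyarev and Oka [5]. We know of no published family with finite groups in which the degree is $o(q)$.

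Let $\nu(q)$ be the least positive integer $D$ prime to $q$ such that $-D$ is a square modulo $q$. By a *cusp* we mean any unibranch singular point.

**Theorem 1.** *There is an absolute constant $c$ with the following property. For every odd $q>1$ there is an even integer*
$$d(q)\le c\,\nu(q)^{3/2}\sqrt q$$
*such that, for every $k\ge 1$, some irreducible plane curve $C$ of degree $k\,d(q)$ satisfies*
$$\pi_1(\mathbb P^2\setminus C)\cong G(q,k\,d(q)).$$
*The singular locus of $C$ consists of $108k^2$ cusps.*

**Corollary.** *Let $\omega$ be the number of distinct prime factors of $q$.*

1. *If $q$ is a power of a prime $p\not\equiv 23 \pmod{24}$, then $d(q)\ll\sqrt q$.*
2. *For every odd $q$, we have $d(q)\ll_\varepsilon q^{7/8+\varepsilon}$.*
3. *For every odd $q$, we have $d(q)\ll 2^{12\omega}(\log q)^{24}\sqrt q=q^{1/2+o(1)}$.*

Part 3 uses the zero-free half-plane for Dirichlet $L$-functions from the recent preprint [12]. Nothing else in this paper depends on that result.

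For special $q$ we can keep Shimada's singularity type, with only three singular points.

**Theorem 2.** *Let $n\ge1$ and $q=n^2+n+1$. The curve*
$$(x^ny+y^nz-z^nx)^2=4x^ny^{n+1}z$$
*is irreducible, its singular locus consists of three points of type $A_{q-1}$, and its complement has the group $G(q,2n+2)$.*

The case $n=1$ is Zariski's quartic, and $n=2$ is a sextic of [5].

The next theorem shows that the exponent $1/2$ is optimal for cuspidal curves. It also shows that $\nu(q)$ is a true obstruction for curves with Shimada's singularities.

**Theorem 3.** *Let $C$ be a plane curve of degree $d$ whose singular points are all cusps. Suppose that $\pi_1(\mathbb P^2\setminus C)$ maps onto $D_q$, with $q>1$ odd.*

1. *If $q$ is a prime power, then $d>\sqrt{2q}$.*
2. *If $q$ is prime and the singular locus consists of $N$ points of type $A_{q-1}$, then*
$$\nu(q)\le(1000N)^{2N}\qquad\text{and}\qquad N\le \frac{3d^2}{4(q-1)}.$$

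*In particular, curves with only $A_{q-1}$ singularities cannot realize every odd prime $q$ in degree $O(\sqrt q)$.*

Thus, for prime powers $q$, the least degree of a cuspidal curve whose group is a finite central extension of $D_q$ is $q^{1/2+o(1)}$. Under the hypothesis of Corollary 1 it has the exact order $\sqrt q$. We do not prove a matching lower bound for other $q$ or for arbitrary singularities. We also do not know whether the factor involving $\nu(q)$ is necessary when all cusps are allowed.

Our curves are pull-backs of a conic tangent to the three coordinate lines under monomial maps. The pull-backs by $(x^n:y^n:z^n)$ were studied by Persson [13] and Cogolludo [3], and related uses of monomial transformations appear in [1]. We obtain $q$ as the index of a rank two lattice spanned by exponent vectors, which explains the square root. Flynn [7] and Leprévost [9] used the same principle to produce large torsion on hyperelliptic Jacobians. Here one must also make the whole fundamental group finite, and reach a prescribed $q$ with three monomials of equal degree.

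Theorem 1 follows from Propositions 2, 3 and 4. Theorem 2 is proved in §4, the Corollary in §5, and Theorem 3 in §6.

*Conventions.* (i) In §§1–5 the index $i$ runs over $\mathbb Z/3$. We put $J=\mathbb Z^3/\mathbb Z(1,1,1)$, with standard generators $\epsilon_1,\epsilon_2,\epsilon_3$. (ii) Constants implied by $\ll$ and $\asymp$ are absolute unless a subscript is shown.

## §1. The equation of the curve

A *vector of type $i$* is an element
$$v=a\epsilon_i-b\epsilon_{i-1}\in J$$
with positive integers $a=a(v)$ and $b=b(v)$. Let $V$ be a finite list of such vectors in which all three types occur. Repetitions are allowed. Take one variable $x_v$ for each entry, and put
$$A_i=\prod_{v\text{ of type }i}x_v^{a(v)}\prod_{v\text{ of type }i+1}x_v^{b(v)},$$
$$F=\Delta(A_1,A_2,A_3),\qquad \Delta=A_1^2+A_2^2+A_3^2-2(A_1A_2+A_2A_3+A_3A_1).$$
We consider the following conditions.

* **(C1)** The monomials $A_1,A_2,A_3$ have the same degree $m$.
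* **(C2)** The subgroup $\Lambda$ generated by $V$ satisfies $J/\Lambda\cong\mathbb Z/q$, with $q>1$ odd.
* **(C3)** For each $i$, the numbers $b(v)$ with $v$ of type $i$ have greatest common divisor $1$.
* **(C4)** If $v$ has type $i$ and $v'$ has type $i+1$, then $b(v)$ and $a(v')$ are coprime, and
$$\delta(v,v')=a(v)a(v')+b(v)b(v')-b(v)a(v')$$
is positive and odd.

We assume (C1)–(C3) in §§1–4. Let $C$ be the section of the hypersurface $\{F=0\}\subset\mathbb P^{|V|-1}$ by a general plane. It has degree $2m$. By Zariski's hyperplane section theorem [6, Chapter 4],
$$\pi:=\pi_1(\mathbb P^2\setminus C)\cong\pi_1(\mathbb P^{|V|-1}\setminus\{F=0\}).$$

Let $T_V\subset\mathbb P^{|V|-1}$ and $T\subset\mathbb P^2$ be the coordinate tori. Their fundamental groups are $E=\bigoplus\mathbb Ze_v/\mathbb Z\sum e_v$ and $J$. The homomorphism $\phi=(A_1:A_2:A_3):T_V\to T$ satisfies
$$\phi_*e_v=a(v)\epsilon_i+b(v)\epsilon_{i-1}\equiv v\pmod{2J}$$
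for $v$ of type $i$. By (C2), $\phi_*E+2J=J$. Hence $\phi_*E$ has finite index, and $\phi$ is surjective and smooth.

The conic $\{\Delta=0\}\cap T$ is parametrized by $(t^2:(1-t)^2:1)$, so its fundamental group has image $2J$ in $J$. Its inverse image under $\phi$ is therefore smooth and connected. On $x_v=0$, with $v$ of type $i$, we have $F=A_{i+1}^2$, so no variable divides $F$. Thus $F$ is irreducible, and so is $C$. In particular,
$$\pi/[\pi,\pi]\cong\mathbb Z/2m. \tag{1.1}$$

## §2. Description of $\pi_1(\mathbb P^2\setminus C)$ by braids

Put $M=T\setminus\{\Delta=0\}$. The polynomial
$$A_3t^2+(A_2-A_1-A_3)t+A_1$$
has discriminant $\Delta$ and takes the values $A_1,A_2$ at $t=0,1$. Its roots identify $M$ with the space of unordered pairs of distinct points of $\mathbb C\setminus\{0,1\}$.

Let $\Gamma=\pi_1(M)$, with base point $\{1/3,2/3\}$. We use three counter-clockwise loops. In $\alpha$ the left point circles $0$, in $\beta$ the right point circles $1$, and $\sigma$ is the half twist of the two points. As braids on four strings they are $s_1^2$, $s_3^2$ and $s_2$. The subgroup $\Gamma_0$ of pure braids has index two and has the standard generators
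$$\alpha,\quad \sigma\alpha\sigma^{-1},\quad \beta,\quad \sigma^{-1}\beta\sigma,\quad \sigma^2. \tag{2.1}$$
Put
$$\gamma=(\alpha\cdot\sigma\beta\sigma)^{-1},\qquad \gamma'=(\sigma\alpha\sigma\cdot\beta)^{-1}=\sigma\gamma\sigma^{-1}. \tag{2.2}$$
In $\sigma\beta\sigma$ the left point circles both the right point and $1$. So in $\gamma$ the left point leaves along a vertical ray, circles $\infty$, and returns. In $\gamma'$ the right point does the same. Each of the pairs $(\alpha,\gamma')$, $(\beta,\alpha)$, $(\gamma,\beta)$ commutes.

For $v\in V$ with $a=a(v)$ and $b=b(v)$, put
$$g_v=\alpha^a\gamma'^{\,b},\qquad \beta^a\alpha^b,\qquad \gamma^a\beta^b$$
according as $v$ has type $1$, $2$ or $3$. Let $\tau:\Gamma\to J$ be induced by $M\subset T$. It sends $\alpha,\beta,\gamma,\gamma',\sigma$ to $\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_3,0$.

**Proposition 1.** *Let*
$$\Pi=\{(g,e)\in\Gamma\times E\ ;\ \tau(g)=\phi_*e\},$$
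*and let $\mathcal N$ be the normal closure in $\Gamma\times E$ of the elements $(g_v,e_v)$. Then $\mathcal N\subset \Pi$ and $\pi\cong\Pi/\mathcal N$.*

*Proof.* The map $\phi$ is the projection onto a two-dimensional factor of $T_V$ followed by a finite covering. Since $\tau$ is onto, $\phi^{-1}(M)$ is connected and has fundamental group $\Pi$. We get $\pi$ from $\Pi$ by killing one meridian of each hyperplane $x_v=0$.

Put $(p_1,p_2,p_3)=(0,1,\infty)$, and let $v$ have type $i$. Along a small meridian of $x_v=0$, one root turns $a(v)$ times around $p_i$, and the other turns $b(v)$ times around $p_{i-1}$. Hence this meridian is $(g,e_v)$, with $g$ conjugate to $g_v$ in $\Gamma$.

The centralizer of $g_v$ contains one of the three commuting pairs above, so $\tau$ maps it onto $J$. Every conjugate of $g_v$ is therefore a conjugate by an element of $\operatorname{Ker}\tau$. As $\operatorname{Ker}\tau\times\{0\}\subset\Pi$, the normal closure of the meridians in $\Pi$ is $\mathcal N$. ∎

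## §3. Structure of the group

**Proposition 2.** *Under (C1)–(C3), we have $\pi\cong G(q,2m)$.*

*Proof.* We regard $\pi$ as a subgroup of $\widehat\Gamma=(\Gamma\times E)/\mathcal N$.

**Claim 1.** *The image of $\Gamma_0\times E$ in $\widehat\Gamma$ is abelian.*

*Proof.* Let $Z\subset\widehat\Gamma$ be the abelian subgroup generated by $\gamma$ and the image of $E$. It contains every $g_v$. The vectors of type $3$ give $\beta^{b(v)}\in Z$, so $\beta\in Z$ by (C3). In the same way, the vectors of type $2$ then give $\alpha\in Z$, and those of type $1$ give $\gamma'\in Z$.

By (2.2) it follows that $\sigma Z\sigma^{-1}\subset Z$. The equality
$$\gamma'^{-1}=(\sigma\alpha\sigma^{-1})\,\sigma^2\beta$$
now gives $\sigma^2\in Z$. Hence $Z$ contains all the generators (2.1). ∎

Let $\pi_0$ be the image in $\pi$ of $\Pi\cap(\Gamma_0\times E)$. It is abelian and has index two. The element $\sigma=(\sigma,0)$ lies in $\pi\setminus\pi_0$, so $\sigma^2$ is central in $\pi$.

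**Claim 2.** *The group $\pi_0/\langle\sigma^2\rangle$ is cyclic of order $q$, and $\sigma$ acts on it by inversion.*

*Proof.* Identify $H_1(\mathbb C\setminus\{0,1\})$ with $J$, so that $\epsilon_i$ is the loop around $p_i$. The homology classes of the loops traced by the two points define a surjection $\Gamma_0\to J\oplus J$. By (2.1), its kernel is generated by $[\Gamma_0,\Gamma_0]$ and $\sigma^2$. The map $\tau$ is the sum of the two components, and $\sigma$ interchanges them.

By Claim 1, $\pi_0/\langle\sigma^2\rangle$ is the quotient of
$$\{(y,y',e)\in J\oplus J\oplus E\ ;\ y+y'=\phi_*e\}$$
by the elements $(a\epsilon_i,b\epsilon_{i-1},e_v)$ and $(b\epsilon_{i-1},a\epsilon_i,e_v)$, where $v=a\epsilon_i-b\epsilon_{i-1}$ runs over $V$.

Eliminate $y'$ and the $e_v$. What remains is $J$, represented by the triples $(y,-y,0)$, modulo the vectors $v$ and one more element. This element comes from $\sum e_v=0$ and equals $s=\sum_v a(v)\epsilon_{\mathrm{type}(v)}$. We have
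$$2s=\sum_v(v+\phi_*e_v)=\sum_v v\in\Lambda .$$
Since $q$ is odd, $s\in\Lambda$. So the quotient is $J/\Lambda$, with $\sigma$ acting by $-1$. ∎

Thus $\pi/\langle\sigma^2\rangle\cong D_q$. The subgroup $[\pi,\pi]$ is the image of the endomorphism $z\mapsto z\sigma z^{-1}\sigma^{-1}$ of $\pi_0$. This endomorphism kills $\sigma^2$, so $[\pi,\pi]$ has order at most $q$. It therefore maps isomorphically onto $[D_q,D_q]\cong\mathbb Z/q$. Hence $\pi=[\pi,\pi]\rtimes\langle\sigma\rangle$, and $\sigma$ has order $2m$ by (1.1). ∎

## §4. Singular points of $C$

**Proposition 3.** *Suppose that (C4) also holds. Then $C$ has exactly one singular point for each pair of entries of $V$ of different types, and all these points are cusps.*

*Proof.* The $x_v$ define lines in general position in the plane. Off these lines $C$ is smooth by Bertini's theorem. At a point lying only on lines of one type, exactly two of the $A_i$ vanish, so $F\neq0$.

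It remains to examine the point $x_v=x_{v'}=0$, where $v$ has type $i$ and $v'$ has type $i+1$. All three monomials vanish there, so it is a singular point of $C$. Write $a,b$ and $a',b'$ for the coefficients of $v$ and $v'$, and put $\delta=\delta(v,v')$. In local coordinates we have, up to units,
$$A_i=x^ay^{b'},\qquad A_{i+1}=y^{a'},\qquad A_{i-1}=x^b .$$
We can remove the units by multiplying $x$, $y$ and the triple $(A_1,A_2,A_3)$ by units. Indeed, after taking logarithms this is a linear system of determinant $\pm\delta$.

Give $x,y$ the weights $a',b$. Since $\delta>0$, the leading part of $F$ is $(y^{a'}-x^b)^2$. Choose integers $r,s$ with $a's-br=1$, and make the birational substitution $x=t^{a'}w^r$, $y=t^bw^s$. Every branch of $C$ at our point lifts to a branch through $(t,w)=(0,1)$. There the equation becomes
$$(w-1-t^\delta w^e)^2=4t^\delta w^e$$
for some integer $e$. As $\delta$ is odd, there is only one branch. ∎

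*Proof of Theorem 2.* Let $V$ consist of the three vectors $n\epsilon_i-\epsilon_{i-1}$. Then $(A_1,A_2,A_3)=(x^ny,y^nz,z^nx)$, and $F=0$ is the stated equation. Identify $J$ with $\mathbb Z[\zeta]$ by $\epsilon_i\mapsto\zeta^{-i}$, where $\zeta$ is a primitive cube root of unity. Then $\Lambda$ is the ideal $(n-\zeta)$, so $J/\Lambda\cong\mathbb Z/q$. Also $\delta=n^2-n+1$. Hence (C1)–(C4) hold, and Propositions 2 and 3 apply.

The three singular points are permuted cyclically. At $(0:0:1)$ take the coordinates $X=x-y^n-x^ny$ and $y$, with weights $q$ and $2$. Then $x=y^n+(\text{higher weight})$, and
$$F=X^2-4x^ny^{n+1}=X^2-4y^q+(\text{higher weight}).$$
This is a point of type $A_{q-1}$. ∎

## §5. Choice of the exponents

**Proposition 4.** *For every odd $q>1$ there is a list $V$, with six vectors of each type, that satisfies (C1)–(C4) with $m\ll\nu(q)^{3/2}\sqrt q$.*

Repeating each entry $k$ times preserves (C1)–(C4), multiplies $m$ by $k$, and gives $3(6k)^2$ pairs of different types. So Theorem 1 will follow, with $d(q)=2m$.

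*Proof.* We first choose $\Lambda$ by means of an imaginary quadratic order. Next we find three vectors in $\Lambda$ that satisfy (C1). Finally we split a multiple of each into six vectors.

Let $\chi_i:J\to\mathbb Z$ send $\epsilon_{i-1},\epsilon_i,\epsilon_{i+1}$ to $-1,0,1$, and put $\|v\|=\max_i|\chi_i(v)|$. For $v$ of type $i$ we have $a(v)=\chi_{i-1}(v)$ and $b(v)=\chi_i(v)$.

Put $D=4\nu(q)$, and let $t\ge1$ be the power of $2$ with $4t^2\le D<16t^2$. Put $\theta=\sqrt{-D}$, $\mathcal O=\mathbb Z[\theta]$ and
$$\lambda_1=3t+\theta,\qquad\lambda_2=t-\theta,\qquad\lambda_3=-4t .$$
Then $\sum\lambda_i=0$ and $2t<|\lambda_i|<5t$. Also $\operatorname{Re}(\lambda_j\bar\lambda_i)\le -t^2$ for $j\ne i$. Hence
$$\operatorname{Re}(-\lambda_j/\lambda_i)\ge 1/25,\qquad|\lambda_j/\lambda_i|\le5/2\qquad(j\neq i). \tag{5.1}$$

There is an integer $r$ with $r^2\equiv-D\pmod q$ such that $3t+r$ and $t-r$ are prime to $q$. Indeed, we may choose the sign of the root at each prime $p\mid q$ separately. If both signs failed, we would have $\{r,-r\}=\{t,-3t\}$ modulo $p$, and so $p\mid 2t$.

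Let $\psi:\mathcal O\to\mathbb Z/q$ be the ring homomorphism with $\psi(\theta)=r$, and let $\mathfrak q$ be its kernel. Embed $J$ in $\mathcal O$ by $\epsilon_i\mapsto\lambda_i$, and put $\Lambda=J\cap\mathfrak q$. Every $\psi(\lambda_i)$ is a unit, so
$$J/\Lambda\cong\mathbb Z/q,\qquad \Lambda+\mathbb Z\epsilon_i=J,\qquad\chi_i(\Lambda)=\mathbb Z. \tag{5.2}$$

A non-zero element of $\mathfrak q$ has norm divisible by $q$, hence absolute value at least $\sqrt q$. The covolumes of $\mathfrak q$ and $\Lambda$ in $\mathbb C$ are $q\sqrt D$ and $4tq\sqrt D$. So their reduced bases have lengths $\ll t\sqrt q$ and $\ll t^2\sqrt q$, respectively. Moreover
$$|\chi_i(v)|=\frac{|\operatorname{Im}(v\bar\lambda_i)|}{4t\sqrt D}\le \frac{|v|}t .$$
Thus $\Lambda$ has a basis $f_1,f_2$ with
$$\|f_1\|,\ \|f_2\|\ll t\sqrt q. \tag{5.3}$$

**Claim.** *There are an integer $m_0\asymp t^3\sqrt q$ and vectors $v_i=a_i\epsilon_i-b_i\epsilon_{i-1}\in\Lambda$ such that $a_i+b_{i+1}=m_0$ and $a_i,b_i\ge m_0/50$.*

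*Proof.* Put $\lambda=\lambda_1\lambda_2\lambda_3$. Since $\bar{\mathfrak q}$ has a basis of length $\ll t\sqrt q$, it contains an element $\xi$ with $|\xi|\asymp t\sqrt q$ such that $\xi\lambda$ makes an angle of at most $1/200$ with the positive imaginary axis. For $z\in\mathcal O$ put
$$L(z)=\frac{\xi z-\bar\xi\bar z}{2\theta}=\frac{\operatorname{Im}(\xi z)}{\sqrt D}\in\mathbb Z .$$
As $\psi(\bar\xi)=0$ and $\psi(2\theta)$ is a unit, $L(z)\equiv\kappa\,\psi(z)\pmod q$ for a constant $\kappa$. Define
$$m_0=L(\lambda),\qquad a_i=L(-\lambda\lambda_{i+1}/\lambda_i),\qquad b_i=L(-\lambda\lambda_{i+1}/\lambda_{i-1}).$$
Then $m_0\asymp t^3\sqrt q$, and $\sum\lambda_i=0$ gives $a_i+b_{i+1}=m_0$. Further,
$$\psi(a_i\lambda_i-b_i\lambda_{i-1})=\kappa\,\psi(-\lambda\lambda_{i+1}+\lambda\lambda_{i+1})=0,$$
so $v_i\in\Lambda$. By (5.1), both $a_i/m_0$ and $b_i/m_0$ are at least $\frac1{25}-\frac52\tan\frac1{200}>\frac1{50}$. ∎

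The relations $a_i+b_{i+1}=m_0$ imply
$$m_0\,\delta(v_i,v_{i+1})=a_1a_2a_3+b_1b_2b_3\gg m_0^3 .$$
Hence there is an absolute constant $\eta>0$ with the following property. For a positive integer $K$, put $R=\eta Km_0$. Then every $v\in J$ within distance $2R$ of $Kv_i$ has type $i$, and $\delta(v,v')>0$ for every $v'$ within distance $2R$ of $Kv_{i+1}$.

Let $B$ be a large absolute constant, to be fixed at the end. Let $P$ be the product of the primes up to $B$, and put $B'=P^4B$. By (5.3) and the Claim, there is a multiple $K$ of $P$, depending only on $B$, such that
$$2B'P\|f_j\|\le R\qquad(j=1,2). \tag{5.4}$$

Choose classes $w_i^0\in\Lambda/P\Lambda$ such that

* $w_1^0,w_2^0,w_3^0$ generate $\Lambda/P\Lambda$;
* $\chi_i(w_i^0)$ is prime to $P$;
* $\chi_{i-1}(w_i^0)$ is odd.

This can be done one prime at a time. Modulo $2$ we have $\Lambda/2\Lambda=J/2J$, and we take $\epsilon_i+\epsilon_{i-1}$. Modulo an odd prime $\ell$, by (5.2) each $w_i^0$ has to avoid just one of the $\ell+1$ lines of $\Lambda/\ell\Lambda$. So we can also make $w_1^0,w_2^0$ independent.

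Let $W_i$ be the set of vectors of norm at most $R$ in the class $w_i^0$. For $w_i\in W_i$, let $V$ consist of the eighteen vectors
$$Kv_i\pm w_i,\qquad Kv_i\pm(w_i+Pf_1),\qquad Kv_i\pm(w_i+Pf_2).$$
The six of type $i$ add up to $6Kv_i$, so (C1) holds with $m=6Km_0$. The span of $V$ contains $P\Lambda$ and maps onto $\Lambda/P\Lambda$, so it is $\Lambda$. This is (C2). A common divisor of the $b(v)$ of type $i$ divides $P\chi_i(f_1)$ and $P\chi_i(f_2)$, hence divides $P$ by (5.2). Since every $b(v)$ is prime to $P$, (C3) holds. All $a(v)$ and $b(v)$ are odd, so each $\delta(v,v')$ is odd, and it is positive by the choice of $\eta$.

It remains to avoid the following event for all primes $\ell>B$: some $v\in V$ of type $i$ and some $v'\in V$ of type $i+1$ both lie in
$$\Lambda_{i,\ell}=\{z\in\Lambda\ ;\ \ell\mid\chi_i(z)\}.$$
This lattice has index $q\ell$ in $J$. We use a standard sieve, choosing the $w_i\in W_i$ uniformly and independently.

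Counting fundamental parallelograms and using (5.4) gives $|W_i|\gg R^2/(P^2q)$. The same counting gives the following bound. If a sublattice of index $I$ in $J$ contains two independent vectors of norm $O(R)$, then each of its cosets has $O(R^2/I)$ points of norm $O(R)$.

Fix one of the $108$ pairs $(v,v')$.

*Suppose that $B<\ell\le B'$.* The condition $v\in\Lambda_{i,\ell}$ confines $w_i$ to a coset of $P\Lambda_{i,\ell}$. This lattice contains $P\ell f_1$ and $P\ell f_2$, which have norm at most $R$. So the condition has probability $\ll1/\ell$. The same holds independently for $v'$, and the event has probability $\ll\ell^{-2}$.

*Suppose that $\ell>B'$.* Vectors of different types are linearly independent. So if the event can occur at all, $\Lambda_{i,\ell}$ contains two independent vectors of norm $O(R)$. There are then $O(R^2/q\ell)$ possibilities for each of $v$ and $v'$. The event has probability $\ll P^4\ell^{-2}$.

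The total probability of failure is $\ll 1/B+P^4/B'=2/B$, with an absolute implied constant. It is less than $1$ for a suitable absolute $B$. Then $K$ is absolute too, and $m\ll t^3\sqrt q\ll\nu(q)^{3/2}\sqrt q$. ∎

*Proof of the Corollary.* In part 1, one of $-1,-2,-3$ is a non-zero square modulo $p$, so $\nu(q)\le3$.

In general, let $q_0$ be the product of the primes dividing $q$. The indicator function of the integers $n$ prime to $q$ with $-n$ a square modulo $q$ is
$$2^{-\omega}\sum_\chi\chi(-n), \tag{5.5}$$
where $\chi$ runs over the $2^\omega=q^{o(1)}$ real characters modulo $q_0$.

Burgess [2] proved that, for a non-principal character to a cube-free modulus $q_0$ and every integer $r\ge1$,
$$\sum_{n\le x}\chi(n)\ll_{r,\varepsilon}x^{1-1/r}q_0^{(r+1)/4r^2+\varepsilon}.$$
If $x=q^{\vartheta}$ with fixed $\vartheta>1/4$, a large $r$ makes this smaller than $x$ by a power of $q$. The principal character sums to $x\varphi(q)/q+O(2^\omega)$. So the sum of (5.5) over $n\le x$ is positive for large $q$. Thus $\nu(q)\ll_\varepsilon q^{1/4+\varepsilon}$, which gives part 2.

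The theorem of [12] (see also [10, Corollary 14.1]) states that no Dirichlet $L$-function has a zero with $\operatorname{Re}s>7/8$. By the explicit formula, the sum of $\chi(n)$ over $n\le x$ with von Mangoldt weights is then $O(x^{7/8}\log^2qx)$, plus $x$ if $\chi$ is principal. The weighted sum of (5.5) is therefore
$$2^{-\omega}x+O(x^{7/8}\log^2qx).$$
It is positive when $x$ is a large constant times $(2^\omega\log^2q)^8$. This bounds $\nu(q)$ and gives part 3. ∎

## §6. Lower bounds for the degree

Let $C$ be as in Theorem 3. It is irreducible, so a meridian normally generates the group and maps to a reflection in $D_q$. In particular $d=2m$ is even. Let $X$ be the double plane branched along $C$, and let $X^o$ be its smooth locus. Squares of meridians die in $D_q$, so $H_1(X^o)$ maps onto $\mathbb Z/q$.

We begin with the usual translation into lattices; compare Tokunaga [15] and Degtyarev [4].

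*Proof of Theorem 3, part 1.* Let $X'$ be the double plane branched along a nearby smooth curve. It is simply connected. It is the union of a deformation retract of $X^o$ and the Milnor fibers of the singular points $x$ of $X$.

Let $\Sigma_x$ be the Milnor lattice at $x$, and $\mu_x$ its rank. Up to sign, $\det\Sigma_x$ is the value at $-1$ of the Alexander polynomial of the cusp. This polynomial is $(1-t)\sum t^s$, summed over the semigroup of the cusp. It has degree $\mu_x$, coefficients in $\{0,\pm1\}$, and value $1$ at $t=1$. So $\det\Sigma_x$ is odd, and $|\det\Sigma_x|\le\mu_x+1$.

Let $\bar\Sigma$ be the primitive hull of $\Sigma=\bigoplus\Sigma_x$ in the unimodular lattice $H_2(X')$. The exact sequence
$$H_2(X')\to\Sigma^*\to H_1(X^o)\to0$$
shows that $H_1(X^o)\cong\Sigma^*/\bar\Sigma^*$, which is dual to $\bar\Sigma/\Sigma$. Hence the isotropic subgroup
$$\bar\Sigma/\Sigma\subset\bigoplus_x\Sigma_x^*/\Sigma_x$$
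contains an element $\xi=(\xi_x)$ of order $q=p^e$.

Some component $\xi_x$ has order $q$. If two components do, then $\sum\mu_x\ge2(q-1)$. If only one does, then $p^{e-1}\xi=p^{e-1}\xi_x$ is non-zero and orthogonal to $\xi_x$. By non-degeneracy, $\xi_x$ does not generate the $p$-part of $\Sigma_x^*/\Sigma_x$, so $\mu_x+1\ge3q$. In both cases the genus formula gives
$$2(q-1)\le\sum\mu_x\le(d-1)(d-2).$$
Thus $d^2>2q$. ∎

*Proof of Theorem 3, part 2.* Now $\Sigma_x^*/\Sigma_x\cong\mathbb Z/q$, so the argument above gives $N\ge2$. The minimal resolution $\widetilde X$ is diffeomorphic to $X'$, and we may take $\Sigma$ to be spanned by its exceptional curves. Since $h^{1,1}(\widetilde X)=3m^2-3m+2$, we have $N(q-1)\le3m^2$. This is the second inequality. As $\nu(q)<q$, we may assume $q>100$, and then
$$Nq\le3.03\,m^2. \tag{6.1}$$

Let $\iota$ be the covering involution, $H$ the pull-back of a line, and $R\sim mH$ the ramification curve. We use Mumford's intersection numbers on $X$.

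Near a singular point, $X$ is $uv=w^q$ and $\iota$ interchanges $u$ and $v$. The curve $R$ is $u=v$, and $y=u+v$ and $w$ are coordinates on the plane. Number the exceptional curves $E_1,\dots,E_{q-1}$ so that $u$ has order $k$ along $E_k$. The map $z\mapsto\sum_k k\,(z\cdot E_k)$ identifies $\Sigma_x^*/\Sigma_x$ with $\mathbb Z/q$, and the discriminant form becomes $jj'/q$. Put
$$\mathcal M=\{j\in\mathbb Z^N\ ;\ j\bmod q\in\mathbb Z\xi\}.$$
This lattice has index $q^{N-1}$ in $\mathbb Z^N$, and the standard inner product on it is divisible by $q$.

Let $\gamma$ be a branch of a curve at a singular point, with $r=\gamma\cdot R<q/2$. The orders of $u$ and $v$ on $\gamma$ have sum at least $q$, so exactly one of them equals $r$ and the other is larger. Put $j(\gamma)=r$ if $u$ has order $r$, and $j(\gamma)=-r$ otherwise. We need two facts.

(a) *The class of $\gamma$ in $\mathbb Z/q$ is $j(\gamma)$, and $\gamma\cdot\iota\gamma\ge r^2/q$.* If $u$ has order $r$, then $r=\sum_k k\,(\tilde\gamma\cdot E_k)$ for the strict transform $\tilde\gamma$, and only indices $k<q/2$ contribute. The entry $(k,q-k')$ of the inverse Cartan matrix is then $kk'/q$. This gives both assertions, and the other case is symmetric.

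(b) *If two such branches map birationally onto distinct plane branches, the images meet with multiplicity at least $\min(r,r')$.* This holds because the images meet the smooth curve $y=0$ with multiplicities $r$ and $r'$.

We extend $j$ linearly, with values in $\mathbb Z^N$, to divisors whose branches at singular points are all of this kind.

**Claim 1.** *Let $j\in\mathcal M$ with $\|j\|_1\le q/1000$. There is an effective divisor $G$ on $X$ such that*
$$G\cdot R\le2\|j\|_1,\qquad j(G)=j,$$
*and $G-\iota G$ is numerically trivial.*

*Proof.* Let $z\in\Sigma^*$ be the sum, over the $x$ with $j_x\ne0$, of the dual basis vectors of the curves $E_k$ over $x$ with $k\equiv j_x \pmod q$. Then $z\in\bar\Sigma\subset\operatorname{Pic}\widetilde X$, and
$$-z^2=\sum_x|j_x|(q-|j_x|)/q\le\|j\|_1 .$$
The singularities are rational and $z$ is non-negative on the exceptional curves. So $\mathcal O(z)$ has no higher direct image on $\mathbb P^2$. By Riemann–Roch, its direct image has rank two, $c_1=-m$ and $c_2=-z^2/2$. The double dual $\mathcal E$ satisfies $c_2(\mathcal E)\le\|j\|_1/2<m^2/4$.

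By Schwarzenberger's inequality [11, Chapter II, §1], $\mathcal E$ is not semistable. So the least $l$ with $H^0(\mathcal E(l))\ne0$ satisfies $l<m/2$. A non-zero section of $\mathcal E(l)$ has isolated zeros, whence $l(m-l)\le c_2(\mathcal E)$. Thus $lm\le\|j\|_1$.

This section defines an effective divisor $G$ of class $z+lH$ on $X^o$, and $G\cdot R=2lm\le2\|j\|_1$. Since $G\cdot H<R\cdot H$, the curve $R$ is not a component of $G$. The class $z$ is torsion on $X^o$, so $G-\iota G$ is numerically trivial. Finally, $j(G)\equiv j\pmod q$ by (a), and $\|j(G)\|_1\le G\cdot R\le q/500$. Hence $j(G)=j$. ∎

**Claim 2.** *The lattice $\mathcal M$ does not contain three linearly independent vectors with $\|j\|_1\le q/1000$.*

*Proof.* Suppose that it does, and take the three divisors $G$ of Claim 1. Since $j(G-\iota G)=2j$, the three divisors $G-\iota G$ are linearly independent.

Among their components choose one curve $Y_s$ from each conjugate pair. The $Y_s$ map birationally onto distinct plane curves, of degrees $d_s=Y_s\cdot H$. By Claim 1 and (6.1),
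$$d_*:=\sum_s d_s\le \frac{6q}{1000\,m}\le \frac m{50}.$$
Put $e_s=Y_s\cdot\iota Y_s$. This is positive, because $Y_s$ meets the fixed curve $R$. Put $\Omega=\sum_s d_s^2/e_s$.

The symmetric matrix $h_{st}=Y_s\cdot(\iota Y_t-Y_t)$ has a kernel of dimension at least three. Since $Y_t+\iota Y_t\sim d_tH$, we can write $h=2\operatorname{diag}(e_s)-S$ with $|S_{st}|\le d_sd_t$. The matrix $(S_{st}/\sqrt{e_se_t})$ then has the eigenvalue $2$ with multiplicity at least three. The trace of its square gives
$$12\le\Omega^2. \tag{6.2}$$

We now bound $\Omega$ from above. At each singular point on $\bigcup Y_s$, mark one branch with the largest $r$. Let $N_s$ be the number of marked branches on $Y_s$. The number $Y_s\cdot R=md_s$ is a sum of three contributions.

* The smooth points of $X$ contribute at most $e_s$. Indeed, the local equations of $Y_s$ and $\iota Y_s$ have the same restriction to $R$.
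* The marked branches contribute at most $\sqrt{N_sq\,e_s}$, by (a) and the Cauchy–Schwarz inequality.
* The unmarked branches contribute at most $d_sd_*$. By (b), each contributes no more than the intersection number of its image with the image of the marked branch. Now apply Bézout's theorem, or the genus formula when both branches lie on $Y_s$.

Hence $(m-d_*)d_s\le e_s+\sqrt{N_sq\,e_s}$. Multiplying by $d_s/e_s$ and summing, we get
$$(m-d_*)\Omega\le d_*+\sqrt{Nq\,\Omega}.$$
By (6.1), $0.98\,\Omega\le0.02+\sqrt{3.03\,\Omega}$. So $\Omega<3.3$, contradicting (6.2). ∎

Let $j,j'$ attain the first two successive minima of $\mathcal M$ for the norm $\|\cdot\|_1$. By Minkowski's second theorem, the product of all $N$ minima is at most $N!\,q^{N-1}$. Claim 2 therefore gives
$$\|j\|_1\|j'\|_1\le(1000N)^Nq .$$
The positive definite form $Q(s,s')=\|sj+s'j'\|_2^2/q$ has an integral Gram matrix, of determinant $D\le(1000N)^{2N}$.

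Since $\mathcal M/q\mathbb Z^N$ has order $q$, there is a pair $(s,s')\not\equiv(0,0)\pmod q$ with $sj+s'j'\in q\mathbb Z^N$. For this pair $q\mid Q(s,s')$. So $-D$ is a square modulo $q$. If $q\nmid D$, then $\nu(q)\le D$ by definition. If $q\mid D$, then $\nu(q)<q\le D$. This proves the first inequality.

Finally, let $q$ be a prime congruent to $-1$ modulo $8$ and modulo all odd primes up to $B$. By quadratic reciprocity, $1,\dots,B$ are squares modulo $q$ and $-1$ is not, so $\nu(q)>B$. Such primes exist for every $B$ by Dirichlet's theorem. As $B\to\infty$, the two inequalities force $N\to\infty$ and $d/\sqrt q\to\infty$. ∎
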